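# Exact Crowd-Anticrowd Theory of Fluctuations in Competitive Populations and Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Crowd-Anticrowd theory gives approximate formulae for the variance $\sigma^2$ of the demand in a competitive population. We evaluate the underlying sum rigorously, for $N$ agents with strategies from the reduced strategy space and $P=\alpha N$ randomly drawn histories. For the Minority Game with two strategies per agent and linear rewards, we prove that $\sigma^2/N$ converges to an explicit sum over signed trees,
$$v(\alpha)=1-\frac{16}{9\alpha}+\frac{289}{72\alpha^2}+\cdots .$$
This holds for $\alpha\ge7$ at every temperature, including the best-strategy rule, and for $\alpha>2$ at temperatures $T\ge6$. It corrects the existing large-memory formulae at first order, and assumes neither stationarity nor self-averaging. For small memory we show that the flat-matrix formula gives $\sigma$ to within $O(\sqrt N)$ on any bounded-degree network when scores are untied, and we bound the effect of ties. This formula increases with every added link, so the predicted minimum at finite connectivity does not occur.

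## I. Introduction

Many complex systems consist of adaptive agents competing for something scarce. Arthur's El Farol Problem [1] and its binary version, the Minority Game [2], are the standard models. The quantity of most interest is the standard deviation $\sigma$ of the excess demand, which measures how much of the resource is wasted.

Johnson and Hui [3] express $\sigma^2$ as a sum over crowds and anticrowds in the Reduced Strategy Space (RSS) of Challet and Zhang [4]. Their theory is meant for a wide class of Binary Agent Resource (B-A-R) games, whatever the reward structure. Consider $N$ agents with $S=2$ strategies each and memory $m$, and put $P=2^m$ and $\alpha=P/N$. Depending on the ansatz made for the strategy rankings, they obtain
$$\sigma^2\approx\frac{N^2}{3P}\Big(1-\frac1{4P^2}\Big)\quad\text{or half of this}\qquad(\text{small }m),\tag{1}$$
$$\frac{\sigma^2}{N}\approx1-\frac1{2\alpha}\quad\text{or}\quad1-\frac1\alpha\qquad(\text{large }m).\tag{2}$$
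They also argue that a few random links between agents can lower $\sigma$.

Most other analytic work concerns the Full Strategy Space (FSS). The replica solution [5] locates a transition at $\alpha_c\approx0.3374$. Generating functionals [6] give exact dynamical equations, but a closed formula for $\sigma$ needs a further approximation. The work closest to ours is that of Marsili and Challet [7]. They derive a factorized stationary distribution of scores after replacing the noise strength by a constant, a step which they report being unable to prove. Within the RSS, Ref. [4] estimates a lower bound at large $m$ by counting anticorrelated pairs.

In this paper we replace Eq. (2) by an exact formula, derived from the discrete dynamics. The main step is to prove that the noise strength does become constant. We also decide between the two versions of Eq. (1), with error bounds that allow for quenched disorder and for a network.

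Histories are drawn at random throughout, as in Ref. [8]. This makes exact the assumption of Ref. [3] that histories are equally frequent and uncorrelated with the crowd sizes. We make no claim about $\sigma$ for histories generated by the game itself.

The paper is arranged as follows. Section II describes the idea and Section III defines the games. Section IV finds the mean crowd sizes and states the exact formula, which Section V proves and Section VI evaluates. Section VII treats small $m$ and networks. Section VIII concludes.

## II. Crowd-Anticrowd framework

Any two strategies in the RSS are identical, opposite or orthogonal. One agent therefore affects another's mean score increments only if they hold identical or opposite strategies. For $S=2$, draw each pair of opposite strategies as a vertex and each agent as an edge. Each end of an edge carries a sign, showing which member of the pair the agent holds. This *strategy graph* is a random multigraph of mean degree $2/\alpha$. For $\alpha>2$ it consists almost entirely of small trees.

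The trees remain coupled through the demand, which supplies the noise in every score. If that noise had constant strength and no large jumps, each tree would relax to a product distribution of the kind found in Ref. [7]. Two things could prevent this. The noise strength is the Crowd-Anticrowd sum itself, so it might oscillate. Also, a few histories might produce *crashes*, meaning demands of order $N$.

We exclude both by running the game alongside a reference game whose noise has neither defect. A small difference in noise allows few disagreements between the two games, and few disagreements allow only a small difference in noise. When the gain around this loop is below one, the difference must vanish.

## III. B-A-R systems

### A. Strategy space and history space

Identify histories $\mu$ and strategy labels $R$ with elements of $\mathbb F_2^m$, and put $a_R^\mu=(-1)^{R\cdot\mu}$. The RSS consists of the $2P$ strategies $\pm a_R$, which we represent by the unit vectors $\pm e_R\in\mathbb R^P$. Writing $a^\mu=(a_R^\mu)_R$, strategy $r$ takes the action $r\cdot a^\mu$. Its score is $r\cdot u[t]$, where $u[0]\in\mathbb R^P$ is arbitrary. Each agent is allocated $S\ge2$ independent uniform strategies at the outset.

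At each timestep the agents select strategies, and an independent uniform history is then drawn. Let $c$ be the sum of the selected vectors, so that $c_R=n_R-n_{\bar R}$ is the size of a crowd minus that of its anticrowd. The excess demand is $D^\mu=a^\mu\cdot c$. Averaging over $\mu$ gives
$$E_\mu[a^\mu D^\mu]=c,\qquad E_\mu[(D^\mu)^2]=\sum_R(n_R-n_{\bar R})^2\equiv Q.\tag{3}$$
Thus $Q=|c|^2$ is the Crowd-Anticrowd sum. For a fixed allocation, $\sigma^2$ denotes any limit point of $\tau^{-1}\sum_{t<\tau}E\,Q[t]$ as $\tau\to\infty$. The long-time limit always precedes $N\to\infty$.

### B. Rules of the game

Scores evolve according to
$$u[t+1]=u[t]+\chi[t]\,a^{\mu[t]}.\tag{4}$$
With *unit rewards*, $\chi[t]=\pm1$ is the winning action, which may be any function of present and past data. With *linear rewards*, $\chi[t]=-D^{\mu[t]}/P$, as in Ref. [7].

In Sections IV–VI we take linear rewards, $S=2$ and no network. Agent $i$ holds $r_i$ and $r_i+b_i$. Put $y_i=b_i\cdot u$ and $z_i=y_i+\eta_i$. The agent selects $r_i+X_ib_i$, where $X_i=1$ if $z_i>0$, $X_i=0$ if $z_i<0$, and a coin settles a tie.

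At temperature $T=0$ we set $\eta_i=0$, which is the best-strategy rule. At $T>0$ the $\eta_i[t]$ are independent logistic variables, so that $X_i=1$ with probability $p(y_i)=1/(1+e^{-y_i/T})$. This is the thermal rule [9]. At $T=0$, $p$ denotes the unit step. With $c(x)=\sum_i(r_i+x_ib_i)$, the dynamics reads
$$u[t+1]=u[t]-\frac{c+\zeta}{P},\qquad c=c(X),\tag{5}$$
where $\zeta=a^\mu D^\mu-c$ has mean zero given the past and the present selections.

## IV. Crowd-Anticrowd formalism

### A. Mean crowd sizes

Let $x$ minimize $|c(x)|^2$ on $[0,1]^N$, and put $c^*=c(x)$. This is the minimization principle of Ref. [5]. In the RSS it becomes a signed version of Hajek's load-balancing problem [10]. The vector $c^*$ is unique, and $(c(X)-c^*)\cdot c^*\ge0$ for every $X$.

We need a standard subgradient estimate. Consider Eq. (5) with *any* conditionally centred noise, and suppose that $|c|^2\le A$ and $E|\zeta|^2\le AP$. Define
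$$\psi_i(y)=y_+-x_iy\ \ge\ \min(x_i,1-x_i)|y|,\qquad \hat u[t]=u[t]+tc^*/P .$$
The selection rule gives $X_iy_i\ge(y_i)_+-|\eta_i|$. Therefore
$$\hat u\cdot(c-c^*)\ge\sum_i(X_i-x_i)y_i\ge\sum_i\big[\psi_i(y_i)-|\eta_i|\big].$$
Expanding $E|\hat u[t+1]|^2$, using $|c-c^*|^2\le A$ and summing over time yields
$$\frac{P}{2\tau}E|\hat u[\tau]|^2+\frac1\tau\sum_{t<\tau}E\sum_i\psi_i(y_i[t])\le\frac{P}{2\tau}|u[0]|^2+A+N\,E|\eta_1|.\tag{6}$$
The time average of $Ec-c^*$ equals $P(u[0]-E\hat u[\tau])/\tau$, which is $O(\tau^{-1/2})$ by Eq. (6). Hence the mean Crowd-Anticrowd imbalances are exactly $c^*$.

On a tree component the $b_i$ are linearly independent. There $x$ is unique, and $x_i$ is the long-run mean of $X_i$. We call an agent in a tree *fickle* if $0<x_i<1$, and *frozen* otherwise. A fickle agent has $b_i\cdot c^*=0$.

### B. Quantitative theory

For a signed tree $\mathcal T$, solve the minimization on $\mathcal T$ and put
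$$V(\mathcal T)=\sum_{R\in\mathcal T}(c_R^*)^2+2\sum_{i\in\mathcal T}x_i(1-x_i).\tag{7}$$
This would be the mean contribution of $\mathcal T$ to $Q$ if the $X_i$ were independent with means $x_i$. Let $\overline V(\mathcal T)$ be its average over the signs. Weighting each tree by its frequency in the random graph [11] gives
$$v(\alpha)=\sum_{j\ge1}v_j\Big(\frac2\alpha\Big)^{j-1}e^{-2(j+1)/\alpha},\qquad v_j=\frac{2}{(j+1)!}\sum_{\mathcal T}\overline V(\mathcal T).\tag{8}$$
The last sum runs over the $(j+1)^{j-1}$ labelled trees on $j+1$ vertices. Since $V\le j^2$, the series converges for $\alpha>2$.

**Result 1.** *Let $N,P\to\infty$ with $P/N\to\alpha$ and $T$ fixed. Suppose that $\alpha\ge7$ and $T\ge0$, or that $\alpha>2$ and $T\ge6$. Then $\sigma^2/N\to v(\alpha)$ in probability over the allocation, uniformly in the initial scores and in the choice of limit point.*

## V. Implementation at large $m$

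### A. Typical allocations

Put $\lambda=1/\alpha<1/2$ and $v=v(\alpha)$. We use the standard facts about a subcritical random graph [11]: component sizes have exponential tails, components with cycles hold a vanishing fraction of the vertices, and the density of each tree converges in probability. Let $d_i$ be the number of agents adjacent to $i$, which is asymptotically Poisson with mean $4\lambda$. With probability tending to one, the following hold.

1. The sum of $V$ over tree components is $(v+o(1))N$. The fraction of isolated agents is $e^{-4\lambda}+o(1)$. Also $\sum_id_i^2=(\omega+o(1))N$, where $\omega=4\lambda+16\lambda^2$.
2. Every $X$ gives $q-o(1)\le Q/N\le1+2\lambda+o(1)$, where $q=\max(1-2\lambda,e^{-4\lambda})$. In particular $q\le v\le2$.
3. We have $|a^\mu\cdot c^*|\le N^{2/3}$ for all $\mu$, and $|\sum_Ra_R^\mu\deg R|\le N^{2/3}$ for all $\mu\ne0$.
4. Let $\Pi_{\mathcal T}$ project onto the span of the $b_i$ of the fickle agents in $\mathcal T$. Then $\sum_{\mathcal T}|\Pi_{\mathcal T}a^\mu|^2\le(1+o(1))N$ for all $\mu$. If isolated agents are omitted, the bound is $(1-e^{-4\lambda}+o(1))N$.

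For property 2, note that the $2N$ allocated strategies contain $(\lambda+o(1))N$ identical pairs and as many opposite pairs. Each selected pair of either kind changes $Q$ from $N$ by $\pm2$. Moreover, each isolated agent contributes exactly $1$ to $Q$.

Properties 3 and 4 follow from Hoeffding's inequality and a union bound over $\mu$. The degree sum consists of $2N$ independent signs. For the other two sums, reverse all the signs at each vertex independently with probability $1/2$. This preserves the law of the allocation and multiplies the $c_R^*$ by independent signs. It also makes the $|\Pi_{\mathcal T}a^\mu|^2$ independent variables of size $O(\log N)$, each with mean equal to the rank of $\Pi_{\mathcal T}$.

We condition on properties 1–4. For each allocation, fix initial scores, a limit point $\sigma^2$, and a horizon $\tau\ge N^2$ at which the time average of $EQ$ is within $1$ of $\sigma^2$. Write $\langle\cdot\rangle$ for the average over the allocation, the dynamics and a uniform time $t<\tau$. By Section IV A, we can take $\tau$ so large that every process covered by Eq. (6) with $A=3N$ has two properties:

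- $\langle\sum_i\psi_i(y_i)\rangle=O(N)$.
- With probability at least $1-N^{-2}$, all frozen agents have $X_i=x_i$.

It suffices to prove $\langle|Q-vN|\rangle=o(N)$, and we may pass to subsequences in doing so.

Call a component *good* if it is a tree with at most $L$ agents. The mean sum of the squared sizes of the other components, divided by $N$, vanishes as $N\to\infty$ and then $L\to\infty$.

### B. The reference game

For $\delta>0$, let $M_\delta=\{\mu:|D^\mu|>\delta N\}$ be the histories which would currently cause a crash. By Eq. (3), $|M_\delta|=O(\delta^{-2})$. The projection of $c$ on the corresponding vectors $a^\mu$, and its share of $Q$, are
$$g=\frac1P\sum_{\mu\in M_\delta}D^\mu a^\mu,\qquad B_\delta=|g|^2=g\cdot c.\tag{9}$$

Pass to a subsequence along which $\langle B_\delta\rangle/N$ converges for each $\delta=1,\frac12,\frac13,\dots$. These limits increase to some $\beta$. Choose $\delta_N\to0$, with $\delta_N\ge1/\log N$, so slowly that $B\equiv B_{\delta_N}$ satisfies $\langle B\rangle/N\to\beta$. An asymptotic bound on $\langle B_\delta\rangle$ valid for every fixed $\delta$ then holds for $\langle B\rangle$ too.

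By property 3, $g\cdot c^*=o(N)$ for all $\delta\ge\delta_N$. Hence $|c-g||c^*|\ge(c-g)\cdot c^*\ge|c^*|^2-o(N)$. Each isolated agent contributes $1/2$ to $|c^*|^2$, so in every state
$$Q-B\ge(h-o(1))N,\qquad h=\tfrac12e^{-4\lambda}.\tag{10}$$
We now remove the crashes and normalize:
$$\tilde D^\mu=\sqrt{\frac{vN}{Q-B}}\;D^\mu\,\mathbf 1\{\mu\notin M_{\delta_N}\},\qquad\tilde c=E_\mu[a^\mu\tilde D^\mu].\tag{11}$$
Then $E_\mu[(\tilde D^\mu)^2]=|\tilde c|^2=vN$ and $\max_\mu|\tilde D^\mu|=O(\delta_NN)$.

Primes will denote the reference game. It has the same allocation, initial scores, histories and variables $\eta_i$ as the true game. Its agents select using their own scores $u'$. These obey Eq. (5) with $c'=c(X')$ and noise $\zeta'=a^\mu\tilde D^\mu-\tilde c$, so Eq. (6) applies. The mismatch between the noises is measured by
$$Z=E_\mu[(D^\mu-\tilde D^\mu)^2]=\big(\sqrt Q-\sqrt{vN}\big)^2+\frac{2\sqrt{vN}\,B}{\sqrt Q+\sqrt{Q-B}}.\tag{12}$$
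Our aim is to show that $\langle Z\rangle=o(N)$.

### C. Equilibrium of the reference game

Put $\theta=v\lambda/2$. For a fickle agent define the probability density
$$\pi_i(y)\propto\exp\Big(-\frac1\theta\int_0^y[p(s)-x_i]\,ds\Big),\tag{13}$$
which is the form found in Ref. [7]. Integrating $\theta\,d\pi_i/dy=-(p-x_i)\pi_i$ gives $\int p\,\pi_i=x_i$ and
$$\theta\pi_i(y)\le\int(p-x_i)_+\,\pi_i\le x_i(1-x_i)\le\tfrac14 .$$
The logistic density is at most $1/(4T)$. So if $y_i$ has law $\pi_i$, then $X_i$ has mean $x_i$ and $z_i$ has density at most
$$\rho=\min\Big(\frac1{2v\lambda},\frac1{4T}\Big).\tag{14}$$

Choose $R_1,\dots,R_4$ uniformly subject to $R_1+\dots+R_4=0$, independently of everything else. They are pairwise independent, and lie in distinct components with probability tending to one. Condition on these components being four specified good signed trees, an event whose probability stays bounded away from zero. We claim that the $y_i'$ of their fickle agents converge in law to $\prod_i\pi_i$.

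These variables are tight, since $\langle\sum_i\psi_i(y_i')\rangle=O(N)$ and each $R_l$ is uniform. To identify a limit, note that the conditional covariance of the noise is
$$E_\mu[\zeta'_R\zeta'_{\hat R}]=C(R+\hat R)-\tilde c_R\tilde c_{\hat R},\qquad C(R)=E_\mu[(\tilde D^\mu)^2a_R^\mu].$$
Here $C(0)=vN$, and Parseval's identity gives $\sum_RC(R)^2=E_\mu[(\tilde D^\mu)^4]=O(\delta_N^2N^3)$. On the four trees, every term other than $C(0)$ has mean modulus $o(N)$:

- The products $\tilde c_R\tilde c_{\hat R}$ have mean modulus $O(1)$, because $|\tilde c|^2=vN$.
- For vertices in different trees, pairwise independence bounds the mean of $|C(R+\hat R)|$ by $O(P^{-1}\langle\sum_R|C(R)|\rangle)=O(\delta_NN)$.
- For distinct vertices in the same tree, let $\nu(R)$ count the pairs of vertices in a common good component whose labels sum to $R$. There are $O(P)$ such pairs. The law of the allocation is invariant under random relabelling, under which two different pairs have equal sums with probability at most $1/(P-3)$. Thus $\langle\sum_R\nu(R)^2\rangle=O(P)$. By Cauchy–Schwarz, the required mean is $O(P^{-1}\langle\sum_R\nu(R)|C(R)|\rangle)=O(\delta_NN)$.

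Take a smooth compactly supported function $f$ of the $y_i'$. By telescoping, $P\langle f(y'[t+1])-f(y'[t])\rangle=O(P/\tau)\to0$. Expand the increment to second order. The remainder contributes $O(P^{-2}E_\mu|\tilde D^\mu|^3)=O(\delta_N)$. When the frozen agents have their frozen values, $b_i\cdot c'=\sum_j(b_i\cdot b_j)(X_j'-x_j)$ for fickle $i$, with the sum over fickle $j$. Every limit law therefore satisfies
$$E\sum_{i,j}(b_i\cdot b_j)\big[\theta\,\partial_i\partial_jf-(X_j'-x_j)\,\partial_if\big]=0.\tag{15}$$

Replace $X_j'$ by its conditional mean given $y'$. Equation (15) is then a stationary Fokker–Planck equation with constant positive definite diffusion matrix and bounded measurable drift. Such an equation has at most one probability solution, and that solution has a density [12]. Ties therefore have probability zero, and the conditional mean is $p(y_j')$. The density $\prod_i\pi_i$ solves this equation with zero current, which proves the claim.

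We next show that the reference state is uncorrelated with every history. Let $F_R$ vanish outside good components. On a good component, let it be a bounded continuous function of the $(z_i',X_i')$ of the fickle agents, of a form depending only on the signed tree rooted at $R$. Write $\bar F_R$ for its mean under the product law. We use the Fourier identity behind the Gowers $U^2$ norm [13]:
$$\sum_\mu\Big|\frac1P\sum_Ra_R^\mu(F_R-\bar F_R)\Big|^4=\frac1{P^3}\sum_{R_1+\dots+R_4=0}\ \prod_{l=1}^4(F_{R_l}-\bar F_{R_l}).$$
By the claim, the right side has mean tending to zero. Hence
$$\Big\langle\max_\mu\Big|\sum_Ra_R^\mu(F_R-\bar F_R)\Big|\Big\rangle=o(N).\tag{16}$$
The case $\mu=0$ is a law of large numbers. The indicator of a coset of any subgroup of $\mathbb F_2^m$ is a convex combination of vectors $\pm a^\mu$. So Eq. (16) also controls the sums of $F_R-\bar F_R$ over all cosets simultaneously.

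### D. The cost of disagreement

On a good tree put $\xi=\Pi_{\mathcal T}(u-u')$. Fix $\Lambda>0$, and let $\phi(\xi)=|\xi|^2/2$ for $|\xi|\le\Lambda$ and $\phi(\xi)=\Lambda|\xi|-\Lambda^2/2$ otherwise. The gradient $\min(1,\Lambda/|\xi|)\,\xi$ is 1-Lipschitz. Since $\phi\ge0$ and $\xi[0]=0$, expanding its increments and telescoping gives
$$\big\langle\nabla\phi(\xi)\cdot(c-c')\big\rangle\le\frac1{2P}\Big\langle E_\mu\big[(D^\mu-\tilde D^\mu)^2\,|\Pi_{\mathcal T}a^\mu|^2\big]\Big\rangle+O(1/P).$$
This holds for each tree of each fixed allocation.

When the frozen agents agree in the two games,
$$\xi\cdot(c-c')=\sum_{i\text{ fickle}}(z_i-z_i')(X_i-X_i')\ge\sum_{i\text{ fickle}}|z_i'|\,\mathbf 1\{X_i\ne X_i'\}.$$
The times at which they disagree are negligible, because $|\nabla\phi|\le\Lambda$.

Let $\mathcal D$ be the set of fickle agents with $X_i\neq X_i'$ in good trees with $|\xi|\le\Lambda$. Put $\mathcal E=\sum_{i\in\mathcal D}|z_i'|$, and let $\mathcal E_2$ be the same sum without isolated agents. From now on $o(N)$ includes random terms whose mean modulus, divided by $N$, vanishes in the successive limits $N\to\infty$, $\Lambda\to\infty$, $L\to\infty$. Summing over trees and using property 4,
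$$\langle\mathcal E\rangle\le\frac\lambda2\langle Z\rangle+o(N),\qquad\langle\mathcal E_2\rangle\le\frac\lambda2(1-e^{-4\lambda})\langle Z\rangle+o(N).\tag{17}$$

On a good tree, $|\xi|$ is at most an $L$-dependent constant times $\sum_{i\in\mathcal T}[\psi_i(y_i)+\psi_i(y_i')]$. The mean number of good trees with $|\xi|>\Lambda$ is therefore $O(N/\Lambda)$. It follows that
$$c=c'+\sum_{i\in\mathcal D}(1-2X_i')\,b_i+\mathrm{err},\qquad|\mathrm{err}|^2=o(N).\tag{18}$$

### E. Fluctuations of the Crowd-Anticrowd sum

Equation (16) with $F_R=(c_R')^2$ gives $|c'|^2=vN+o(N)$. Starting from $c'$, switch the agents of $\mathcal D$ one at a time.

Switching $X_i$ from 0 to 1 changes the squared norm by $2b_i\cdot c^{(i)}$, where $c^{(i)}$ is the sum of the other agents' selections. As those selections vary, $b_i\cdot c^{(i)}$ ranges over an integer interval of length $d_i$. At the fractional point $x$ its value is $1-2x_i\in(-1,1)$, because $b_i\cdot c^*=0$. The interval is therefore $[-d_i^-,d_i^+]$, with $d_i^\pm\ge0$ and $d_i^++d_i^-=d_i$. Isolated agents have no effect.

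For any fixed real $s$, Eq. (18) now gives
$$s(Q-vN)-\mathcal E_2\le\sum_i\big(2|s|d_i^\pm-|z_i'|\big)_++o(N).$$
The sum is over fickle agents in good trees. For given $s$, one superscript applies when $X_i'=0$ and the other when $X_i'=1$, so the sum involves only the reference game.

By Eq. (14), term $i$ has equilibrium mean at most $2\rho s^2[(d_i^+)^2+(d_i^-)^2]\le2\rho s^2d_i^2$. Equation (16) then yields
$$s(Q-vN)-2\rho\omega s^2N\le\mathcal E_2+o(N).$$
Since $Q/N$ is bounded, we may maximize over an arbitrarily fine finite grid of values of $s$. With Eq. (17), this gives
$$\frac{\langle(Q-vN)^2\rangle}{N}\le4\rho\lambda\,\omega\,(1-e^{-4\lambda})\,\langle Z\rangle+o(N).\tag{19}$$

### F. Crashes

Fix $\delta$ and take $g$ from Eq. (9). Equation (16) with $F_R=c_R'$, together with $g\cdot c^*=o(N)$, shows that $g\cdot c'=o(N)$. Insert Eq. (18) into $B_\delta=g\cdot c$, and share each cost $|z_i'|$ equally between the two ends of edge $i$. For fixed $s>0$,
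$$sB_\delta-\mathcal E\le\sum_RF_R(g_R)+o(N),\qquad F_R(g_0)=\sum_{i\ni R}\Big(sg_0(1-2X_i')(b_i)_R-\tfrac12|z_i'|\Big)_+ .$$
The last sum is over the fickle agents at $R$, for $R$ in a good tree. Each term is nonzero for only one value of $X_i'$, so Eq. (14) gives $\bar F_R(g_0)\le\rho s^2g_0^2\deg R$.

The vector $g$ depends on the true game, but it has a simple form. Its entries are $O(\delta^{-2})$. It is constant on the cosets of the subgroup $\{R:R\cdot\mu=0\text{ for all }\mu\in M_\delta\}$, and there are at most $2^{|M_\delta|}$ of these, a number bounded in $N$.

Apply the coset form of Eq. (16) on a fine finite grid of values $g_0$, using the fact that $F_R$ is Lipschitz in $g_0$. By property 3, the degrees in any coset $\mathcal A$ sum to $2\lambda|\mathcal A|+o(N)$. Hence
$$sB_\delta-\mathcal E\le2\lambda\rho s^2B_\delta+o(N).$$
Taking $s=1/(4\lambda\rho)$ gives $B_\delta\le8\lambda\rho\,\mathcal E+o(N)$. By Eq. (17) and the choice of $\delta_N$,
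$$\langle B\rangle\le4\lambda^2\rho\,\langle Z\rangle+o(N).\tag{20}$$

### G. Closing the loop

Insert Eqs. (19) and (20) into Eq. (12), bounding the denominators by property 2 and Eq. (10). We obtain $\langle Z\rangle\le\kappa\langle Z\rangle+o(N)$, where
$$\kappa=\rho\lambda\left[\frac{(1-e^{-4\lambda})\,\omega}{q}+\frac{8\lambda\sqrt v}{\sqrt q+\sqrt h}\right].\tag{21}$$

At any temperature $\rho\lambda\le1/(2v)$ and $v\ge q$, so
$$\kappa\le\frac{(1-e^{-4\lambda})(4\lambda+16\lambda^2)}{2q^2}+\frac{4\lambda}{q+\sqrt{qh}} .$$
Both terms increase with $\lambda$. At $\lambda=1/7$ they are below $0.39$ and $0.50$ respectively.

For any $\lambda<1/2$, we may instead use $\rho\le1/(4T)$, $q\ge e^{-2}$, $h\ge e^{-2}/2$ and $v\le2$. These give
$$\kappa\le\frac1{8T}\Big[6(e^2-1)+\frac{8e}{1+\sqrt2}\Big]<\frac6T .$$

Thus $\kappa<1$ in both cases of Result 1, and $\langle Z\rangle=o(N)$. Equation (12) now gives $\langle|Q-vN|\rangle=o(N)$, which proves Result 1. It also shows that $Q/N$ is asymptotically constant in time, and that crashes carry a vanishing share of the variance.

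## VI. Exact theory applied to the Minority Game

### A. Basic and thermal games

The trees with at most three agents can be solved by hand. Each minimizer below is verified by checking that every agent puts weight only on those of its strategies $r$ which minimize $r\cdot c^*$.

| Tree | Signs at shared vertices | Probability | $c^*$, up to signs | $V$ |
|---|---|---|---|---|
| one edge | – | $1$ | $(\frac12,\frac12)$ | $1$ |
| two edges | equal | $\frac12$ | $(\frac23,\frac23,\frac23)$ | $\frac{20}9$ |
| two edges | opposite | $\frac12$ | $(0,0,0)$ | $0$ |
| three-edge path | both equal | $\frac14$ | $(\frac34,\frac34,\frac34,\frac34)$ | $\frac72$ |
| three-edge path | one opposite | $\frac12$ | $(\frac12,\frac12,0,0)$ | $1$ |
| three-edge path | both opposite | $\frac14$ | $(\frac14,\frac14,\frac14,\frac14)$ | $\frac32$ |
| three-edge star | all equal | $\frac14$ | $(\frac34,\frac34,\frac34,\frac34)$ | $\frac{27}8$ |
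| three-edge star | mixed | $\frac34$ | $(\frac13,\frac13,\frac13,0)$ | $\frac{11}9$ |

There are 12 labelled paths and 4 labelled stars on four vertices. Hence $v_1=1$, $v_2=10/9$ and $v_3=673/288$, so that
$$v(\alpha)=e^{-4/\alpha}+\frac{20}{9\alpha}e^{-6/\alpha}+\frac{673}{72\alpha^2}e^{-8/\alpha}+\dots=1-\frac{16}{9\alpha}+\frac{289}{72\alpha^2}+O(\alpha^{-3}).\tag{22}$$

For this game both versions of Eq. (2) fail at first order. Two agents holding opposite strategies lock onto them and cancel completely. Two agents holding the same strategy learn to use it together only $1/9$ of the time, instead of $1/4$. In the range of Result 1, the limit does not depend on temperature.

### B. Reduced vs. Full Strategy Space

The predictability $H$ is the average over $\mu$ of the squared long-run mean of $D^\mu$. By Section IV A, $H=|c^*|^2$ at every $\alpha$ and $T$. Counting isolated agents gives, with probability tending to one,
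$$H/N\ge\tfrac12e^{-4/\alpha}-o(1)\qquad\text{for every }\alpha>0.\tag{23}$$
The replica solution of the FSS game has $H/N\to0$ for $\alpha<\alpha_c$ [5]. The RSS game has no such phase, although the bound (23) is numerically tiny there. The similarity of the two spaces argued in Refs. [3,4] is thus only approximate. A difference between them was observed earlier in a hypothesis-testing variant of the game [14].

## VII. B-A-R systems on a network, small $m$

### A. Crowd sizes

We now allow any $S\ge2$, either kind of reward, and a network of maximum degree $\Delta\ge0$ chosen independently of the allocation. As in Ref. [3], each agent plays a best-scoring strategy among its own and its neighbours'. Agent $i$ thus has a pool of $k_i=S(1+\deg i)\le k\equiv S(1+\Delta)$ strategies. Bin counting [3,15] gives the mean number of agents playing rank $K$:
$$\bar n_K=\sum_i\Big[\Big(1-\frac{K-1}{2P}\Big)^{k_i}-\Big(1-\frac K{2P}\Big)^{k_i}\Big].$$
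The flat-matrix prediction is
$$\sigma_0^2=\sum_{K=1}^Pw_K^2,\qquad w_K=\bar n_K-\bar n_{2P+1-K}.\tag{24}$$
When all $k_i=2$, this is the larger value in Eq. (1). Put $w_{P+1}=0$. Taking second differences of $s^{k_i}$ shows that
$$0<w_K-w_{K+1}\le Nk^2/(2P^2).\tag{25}$$

The partial sums
$$W_K=\sum_{J\le K}w_J=\sum_i\big[1-(1-s)^{k_i}-s^{k_i}\big],\qquad s=\frac K{2P},$$
increase strictly with each $k_i$. If $w^+$ results from enlarging some pools, summation by parts gives
$$w^+\cdot w-|w|^2=\sum_K(W_K^+-W_K)(w_K-w_{K+1})>0,\tag{26}$$
and hence $|w^+|>|w|$. In particular $\sigma_0^2\ge N^2/(4P)$.

### B. Quenched disorder and strategy ties

The actual ranking depends on the allocation, so we need an estimate which is uniform over rankings. Let $\Phi(u)=\sum_i\max_r r\cdot u$, with each maximum taken over the pool of agent $i$. Its mean over allocations is $\bar\Phi(u)=\sum_Kw_K|u|_{(K)}$, where $|u|_{(K)}$ is the $K$th largest of the $|u_R|$. Put $\epsilon=\sup_{|u|\le1}|\Phi(u)-\bar\Phi(u)|$.

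Colour the agents with $\Delta^2+1$ colours so that agents of one colour have disjoint closed neighbourhoods, and hence independent pools. Maurer's contraction inequality [16] states that, for 1-Lipschitz functions $f_i$, vector-valued functions $G_i$ and independent signs $\varepsilon$,
$$E\sup_u\sum_i\varepsilon_if_i(G_i(u))\le\sqrt2\,E\sup_u\sum_{i,l}\varepsilon_{il}G_{il}(u).$$
Take $f_i=\max$, and let $G_i(u)$ list the scores $r_{il}\cdot u$ in the pool. Symmetrization costs a factor 2 for each sign of the deviation. A colour class $I$ therefore contributes at most $4\sqrt2\,E|\sum_{i\in I,l}\varepsilon_{il}r_{il}|\le4\sqrt{2k|I|}$. Summing over colours,
$$E\epsilon\le4\sqrt{2k(\Delta^2+1)N}.\tag{27}$$

For any selections, $|c|^2\le\Phi(c)\le(\sigma_0+\epsilon)|c|$.

For a lower bound, construct $u^\circ$ from $u$ by replacing $|u|_{(K)}$ with $w_K$ and keeping the signs. Average the $w_K$ within each block of tied moduli, and leave zero coordinates at zero. Every best strategy for $u$ is also best for $u^\circ$, and $\bar\Phi(u^\circ)=|u^\circ|^2$. Thus $c\cdot u^\circ=\Phi(u^\circ)\ge|u^\circ|^2-\epsilon|u^\circ|$, and so
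$$|u^\circ|-\epsilon\le\sqrt Q\le\sigma_0+\epsilon.\tag{28}$$
If the $2P$ scores are distinct, then $|u^\circ|=\sigma_0$. In general, if the blocks have sizes $\ell$, Eq. (25) gives
$$\sigma_0^2-|u^\circ|^2=\sum_K\big(w_K-|u^\circ|_{(K)}\big)^2\le\frac{N^2k^4}{4P^4}\sum\ell^3\le\frac{k^4\sigma_0^2}{P^2}\sum\ell^2.\tag{29}$$

With unit rewards, ties are rare whatever the rule for choosing the winner. Let $G[t]$ be the mean of $\chi[t]a^{\mu[t]}$ given the past. Bessel's inequality gives $|G|\le1$. For $R\ne\hat R$, the variable $Y=u_R\pm u_{\hat R}$ has drift $G_R\pm G_{\hat R}$. It moves by 2 with probability $1/2$ and otherwise stays put. Therefore
$$E|Y[t+1]|-E|Y[t]|\ge\Pr(Y[t]=0)-E|G_R\pm G_{\hat R}|.$$
Separating drift from martingale also gives
$$E|Y[\tau]|\le|Y[0]|+2\sqrt\tau+\sum_{t<\tau}E|G_R\pm G_{\hat R}|.$$
The long-run probability that $Y=0$ is thus at most twice the time average of $E|G_R\pm G_{\hat R}|$. Summed over ordered pairs and both signs, these moduli total at most $4P\sum_R|G_R|\le4P^{3/2}$. The long-run mean of $\sum\ell^2$ is hence at most $P+8P^{3/2}\le9P^{3/2}$. Combining this with Eqs. (26)–(29) and Minkowski's inequality, we have proved the following.

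**Result 2.** *With $\epsilon$ as in Eq. (27), every game in this section has $\sigma\le\sigma_0+\epsilon$. If scores are never tied, then $|\sigma-\sigma_0|\le\epsilon$. With unit rewards, any initial scores and any tie-break rule,*
$$\sigma\ge\sigma_0\big(1-9k^4P^{-1/2}\big)_+^{1/2}-\epsilon .$$
*Every added link strictly increases $\sigma_0$.*

Score increments are rational, so generic initial scores never lead to ties. For $S=2$ without a network we then have $E|\sigma-\sigma_0|\le8\sqrt N$. The larger value in Eq. (1) is therefore asymptotically exact as $N/P\to\infty$, and the smaller value is not. With unit rewards and zero initial scores, the same holds provided that $P\to\infty$ as well.

### C. Absence of a minimum at finite connectivity

Take a random network with link probability $\gamma/N$, fixed $m$, and untied scores. Then $\Delta=O(\log N)$ and $\epsilon=o(N)$ in probability. So $\sigma/N$ converges to the value given by Eq. (24) when $N^{-1}\sum_is^{k_i}$ is replaced by $s^Se^{-\gamma(1-s^S)}$. For $0<s<1$ this expression decreases strictly with $\gamma$. By the argument of Eq. (26), the limit of $\sigma/N$ increases strictly with $\gamma$.

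The minimum predicted in Ref. [3] comes from treating isolated agents and linked pairs as uncorrelated. Both follow the same ranking, and Eq. (26) shows that the omitted cross term reverses the initial slope. This agrees with the fall in success rate with connectivity found in Ref. [15]. It does not conflict with the improvement seen in Ref. [17], where agents follow a different imitation rule.

## VIII. Conclusion

We have evaluated the Crowd-Anticrowd sum rigorously at both ends of its range. At large $m$ it is given by the tree series (8), and the constant noise strength assumed in earlier work follows from the dynamics. At small $m$ the flat-matrix formula survives quenched disorder and networks, and links only increase it.

The thresholds $\alpha\ge7$ and $T\ge6$ come from worst-case estimates, and we do not expect them to be sharp. The exact variance for the best-strategy rule at fixed $\alpha<7$ remains open. So do unit rewards at large $m$ and the effect of real histories.
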